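# A short proof of soliton dynamics for the nonlinear Schrödinger equation with a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Squassina proved that a ground state of the semiclassical focusing nonlinear Schrödinger equation follows the Newton–Lorentz trajectory, with error $O(\varepsilon)$ in the scaled $H^1$ norm, if the magnetic potential is small. We give a short proof. A nonnegative modulated energy satisfies a closed linear differential inequality for all times, and the stability of the ground state enters only afterwards, at a fixed time. No bootstrap, stopping time or modulation equation is needed. The proof also removes the smallness assumption and gives the error bound $C\varepsilon e^{Ct}$ for all $t\ge0$.

## 1. Introduction

### 1.1. The theorem

Let $N\ge1$, $0<p<2/N$ and $0<\varepsilon\le1$. Let $V:\mathbb R^N\to\mathbb R$ and $A:\mathbb R^N\to\mathbb R^N$ be of class $C^3$, and bounded together with their derivatives up to order three. Let $r$ be the positive radial $H^1$ solution of
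$$-\tfrac12\Delta r+r=r^{2p+1},$$
and put $m=\|r\|_2^2$. The function $r$ and its derivatives up to order two decay exponentially.

Put $D=-i\varepsilon\nabla-A(x)$ and fix $x_0,\xi_0\in\mathbb R^N$. We study
$$
\begin{aligned}
i\varepsilon\,\partial_t\phi&=\tfrac12D^2\phi+V\phi-|\phi|^{2p}\phi,\\
\phi(x,0)&=r\Big(\frac{x-x_0}{\varepsilon}\Big)e^{\frac i\varepsilon[A(x_0)\cdot(x-x_0)+x\cdot\xi_0]}.
\end{aligned}\tag{1}
$$
As in [Sq], where it is part of the hypothesis that $A$ is "admissible", we assume that (1) has a global solution
$$\phi\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$$
which conserves the mass $\varepsilon^{-N}\|\phi\|_2^2=m$ and the energy
$$E=\varepsilon^{-N}\int\Big(\tfrac12|D\phi|^2+V|\phi|^2-\tfrac1{p+1}|\phi|^{2p+2}\Big)dx .$$
The space $H^2_{A,\varepsilon}$ of [Sq] is $H^2$, because $A$ and $\nabla A$ are bounded.

The magnetic field is the skew-symmetric matrix $B_{jk}=\partial_jA_k-\partial_kA_j$. The Lorentz force is
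$$F(x,\xi)=-\nabla V(x)+B(x)\xi .$$
The classical trajectory $(q(t),\xi(t))$ solves
$$\dot q=\xi,\qquad \dot\xi=F(q,\xi),\qquad (q,\xi)(0)=(x_0,\xi_0).\tag{2}$$
It conserves $\frac12|\xi|^2+V(q)$, so it is global and $\xi$ is bounded. Finally, set
$$S(x,t)=A(q(t))\cdot(x-q(t))+x\cdot\xi(t),\qquad
\|f\|_{\mathbb H_\varepsilon}^2=\varepsilon^{2-N}\|\nabla f\|_2^2+\varepsilon^{-N}\|f\|_2^2 .$$
Throughout, $C$ denotes constants depending only on $N$, $p$, $\|V\|_{C^3}$, $\|A\|_{C^3}$ and $|\xi_0|$.

**Theorem 1.** *For all $\varepsilon\in(0,1]$ and $t\ge0$ there is $\theta_\varepsilon(t)\in[0,2\pi)$ such that*
$$\Big\|\phi(\cdot,t)-r\Big(\frac{\cdot-q(t)}{\varepsilon}\Big)e^{\frac i\varepsilon[S(\cdot,t)+\theta_\varepsilon(t)]}\Big\|_{\mathbb H_\varepsilon}\le C\varepsilon e^{Ct}.\tag{3}$$
*Moreover,*
$$\Big\|\,|\phi(\cdot,t)|-r\Big(\frac{\cdot-q(t)}{\varepsilon}\Big)\Big\|_{\mathbb H_\varepsilon}\le C\varepsilon e^{Ct}.\tag{4}$$

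This contains Squassina's main theorem [Sq, Theorem 2.4]. That theorem bounds the left sides of (3) and (4) by $O(\varepsilon)$ locally uniformly in time, and for (3) it assumes that $\|A\|_{C^2}$ is small.

**The sign of the magnetic force.** In [Sq] the magnetic force is written $-\xi\times B$, as a notation for a matrix product. The computation in components in the proof of [Sq, Lemma 5.1] gives $\sum_k(\partial_jA_k-\partial_kA_j)\xi_k$, as in (2). For $N=3$ and the usual cross product this equals $+\xi\times\operatorname{curl}A$, so the cross-product notation in [Sq] contains a sign slip. The reading (2) is forced: by Proposition 3 below, the mass concentrates on the solution of (2), and hence on no other curve.

### 1.2. Previous results

For $A=0$, Bronski and Jerrard [BJ] proved that mass and momentum concentrate on the Newtonian trajectory. Keraani [Ke] refined their method to obtain the $O(\varepsilon)$ approximation centred exactly at $q(t)$. Selvitella [Se] treated magnetic fields, without a rate. Squassina [Sq] proved the theorem described above. Servadei and Squassina [SS] extended it to systems and nonlocal terms, still with $\|A\|_{C^2}$ small.

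I know of no simpler proof of the magnetic theorem than the one in [Sq]. It uses thirteen lemmas and an intermediate theorem, organised in the following loop.

1. Certain defects of mass, momentum and position bound the excess energy.
2. Up to a stopping time, the stability of $r$ gives a nearby soliton with an unknown centre.
3. This approximation gives concentration of mass and momentum in the dual of $C^2$, and a cut-off argument locates the centre.
4. The concentration estimates bound the time derivatives of the defects.

The loop is closed on a short time interval and then restarted. The statement about $|\phi|$ for large $A$ needs a second version of the argument. A bootstrap of the same kind is used in the recent work of Ardila and Carles [AC] on the cubic–quintic equation with $A=0$.

The other established method, developed for $A=0$ in [FGJS, JFGS, HZ], uses a symplectic decomposition, modulation equations and a Lyapunov functional, again inside a bootstrap.

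### 1.3. What is new

We show that the loop is unnecessary. Add the second moment of the density about $q(t)$ to the excess energy seen from the classical particle. The resulting quantity $\mathcal M$ obeys the exact identity (13) below, which gives $\dot{\mathcal M}\le C\mathcal M$ at once. This uses that $r$ minimises the energy at fixed mass, but not that $\phi$ is close to a soliton. The same quantity controls the error in the equation for the centre of mass. Estimates (3) and (4) then follow together from one inequality at a fixed time.

The theorem is also stronger than that of [Sq] in two respects. Estimate (3) holds without smallness of $A$. Both errors tend to zero uniformly for $t\le c\log(1/\varepsilon)$, if $c>0$ is small.

Several ingredients are borrowed. The splitting of the energy into internal and kinetic parts and the moving frame appear in [BJ, Ke, Se, Sq]. The centre of mass is used to track solitons in [BGM], and weighted norms are used in [JFGS]. The functional $\mathcal M$ is modelled on Brenier's modulated energy [Br] and on the quadratic phase-space cost of Golse and Paul [GP], which Ben Porat [BP] adapted to linear magnetic equations.

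### 1.4. The ground state

For $w\in H^1(\mathbb R^N;\mathbb C)$ let
$$\mathcal E(w)=\tfrac12\|\nabla w\|_2^2-\tfrac1{p+1}\|w\|_{2p+2}^{2p+2},\qquad
d(w)=\inf_{\alpha\in\mathbb R,\ z\in\mathbb R^N}\|w-e^{i\alpha}r(\cdot-z)\|_{H^1}.$$
We use Weinstein's classical inequality [W1, W2]:
$$d(w)^2\le C\big(\mathcal E(w)-\mathcal E(r)\big)\qquad\text{whenever }\|w\|_2^2=m.\tag{5}$$
In particular $\mathcal E(w)\ge\mathcal E(r)$ for such $w$.

Inequality (5) involves neither time, nor $\varepsilon$, nor the potentials. The earlier proofs quote it too, usually for small $\mathcal E(w)-\mathcal E(r)$. For completeness, the appendix derives it in the form (5) from the standard compactness and nondegeneracy theorems for $r$. No result of [Sq] is used.

## 2. The balance laws

Define the velocity field $v$ and the integral against the density by
$$v=\frac{\operatorname{Re}(\bar\phi\,D\phi)}{|\phi|^2}\quad(v=0\text{ where }\phi=0),\qquad
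\langle g\rangle=\varepsilon^{-N}\int g\,|\phi|^2\,dx .$$
Thus $\langle1\rangle=m$. Define the profile in the moving frame and its excess internal energy by
$$u(y,t)=\big(e^{-iS/\varepsilon}\phi\big)(q(t)+\varepsilon y,t),\qquad W(t)=\mathcal E(|u|)-\mathcal E(r).$$
Since $\|u\|_2^2=m$, we have $W\ge0$.

For every real vector field $a$,
$$|(D-a)\phi|^2=\varepsilon^2\big|\nabla|\phi|\big|^2+|v-a|^2|\phi|^2\qquad\text{a.e.}\tag{6}$$
Indeed, $\frac{\bar\phi}{|\phi|}(D-a)\phi=(v-a)|\phi|-i\varepsilon\nabla|\phi|$ where $\phi\neq0$, and both sides of (6) vanish a.e. on $\{\phi=0\}$.

Taking $a=0$ gives
$$E=\mathcal E(r)+W+\big\langle\tfrac12|v|^2+V\big\rangle.\tag{7}$$
For $a=\xi+A(q)-A(x)$ we have $-i\nabla_yu=e^{-iS/\varepsilon}(D-a)\phi$ at $x=q+\varepsilon y$. So (6) also gives
$$\mathcal E(u)-\mathcal E(r)=W+\tfrac12\big\langle|v-\xi+A(x)-A(q)|^2\big\rangle.\tag{8}$$

The next lemma collects the usual Ehrenfest identities. The functions differentiated in it are locally Lipschitz in $t$, and time derivatives are understood almost everywhere.

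**Lemma 2.** *The quantities $\langle|v|^2\rangle$ and $\langle|x|^2\rangle$ are locally bounded in $t$, and*
$$\frac d{dt}\langle g\rangle=\langle\nabla g\cdot v\rangle\qquad\text{for }g=x_j\text{ and }g=|x|^2,\tag{9}$$
$$\frac d{dt}\langle v\rangle=\langle F(x,v)\rangle,\tag{10}$$
$$\frac d{dt}\Big(W+\tfrac12\langle|v|^2\rangle\Big)=\langle v\cdot F(x,v)\rangle.\tag{11}$$

*Proof.* The bound on $\langle|v|^2\rangle$ follows from (6). Write $(f,h)=\varepsilon^{-N}\int\bar fh$ and $K=\frac12D^2+V$. Let $T$ be either multiplication by a real function $g\in C^2_b$, or $D_j$. Then $(\phi,T\phi)$ equals $\langle g\rangle$ or $\langle v_j\rangle$ respectively. Since $T$ is symmetric,
$$\frac d{dt}(\phi,T\phi)=2\operatorname{Re}(\partial_t\phi,T\phi)
=2\operatorname{Re}\big(-\tfrac i\varepsilon K\phi,T\phi\big)+2\operatorname{Re}\big(\tfrac i\varepsilon|\phi|^{2p}\phi,T\phi\big).$$
We must identify the last expression, at a fixed time, with the right side of (9) or (10). All these expressions are continuous in $\phi\in H^2$, because $H^2\subset L^{4p+2}$. So we may compute with $\phi\in C_c^\infty$.

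The nonlinear term vanishes. For $T=g$ its integrand is purely imaginary, and for $T=D_j$ the term is a multiple of $\int\partial_j|\phi|^{2p+2}$.

The linear term equals $(\phi,\frac i\varepsilon[K,T]\phi)$. From $\frac i\varepsilon[D_k,g]=\partial_kg$ and $\frac i\varepsilon[D_k,D_j]=B_{jk}$ we get
$$\tfrac i\varepsilon[K,g]=\tfrac12\sum_k\{D_k,\partial_kg\},\qquad
\tfrac i\varepsilon[K,D_j]=\tfrac12\sum_k\{D_k,B_{jk}\}-\partial_jV,$$
where braces denote the anticommutator. For a real function $c$ we have $(\phi,\frac12\{D_k,c\}\phi)=\langle c\,v_k\rangle$. This proves (10), and it proves the identity in (9) for $g\in C_b^2$.

Taking $g=V$ and using (7) and the conservation of $E$ gives (11), since $v\cdot Bv=0$.

It remains to treat the unbounded weights. The function $g_\delta=|x|^2/(1+\delta|x|^2)$ satisfies $|\nabla g_\delta|^2\le4g_\delta$, so
$$\frac d{dt}\langle g_\delta\rangle\le\langle g_\delta\rangle+\langle|v|^2\rangle.$$
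Gronwall's lemma and monotone convergence as $\delta\downarrow0$ show that $\langle|x|^2\rangle$ is locally bounded. For $g=x_j$ or $g=|x|^2$, integrate the identity for $g/(1+\delta|x|^2)$ in time and let $\delta\downarrow0$. Dominated convergence gives (9). ∎

## 3. The modulated energy

Define
$$\mathcal M=W+\tfrac12\big\langle|v-\xi|^2+|x-q|^2\big\rangle,\qquad
X=\langle x-q\rangle,\qquad P=\langle v-\xi\rangle .$$

**Proposition 3.** *For all $\varepsilon\in(0,1]$ and $t\ge0$,*
$$\mathcal M+|X|+|P|\le C\varepsilon^2e^{Ct}.\tag{12}$$

*Proof.* **Initial values.** At $t=0$ we have $u=r$ and $v-\xi_0=A(x_0)-A(x)$. Hence $W(0)=0$ and $\langle|x-x_0|^2\rangle=\varepsilon^2\|yr\|_2^2$, so $\mathcal M(0)\le C\varepsilon^2$. Since $r$ is even, $X(0)=0$. The linear term in the Taylor expansion of $A$ at $x_0$ therefore does not contribute to $P(0)$, and $|P(0)|\le C\varepsilon^2$.

**Second moments.** Expand $|v-\xi|^2$ and use (11), (10) and (2):
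$$
\begin{aligned}
\frac d{dt}\Big(W+\tfrac12\langle|v-\xi|^2\rangle\Big)
&=\langle v\cdot F(x,v)\rangle-\xi\cdot\langle F(x,v)\rangle-\dot\xi\cdot\langle v-\xi\rangle\\
&=\big\langle(v-\xi)\cdot\big(F(x,v)-F(q,\xi)\big)\big\rangle .
\end{aligned}
$$
The vector $F(x,v)-F(x,\xi)=B(x)(v-\xi)$ is orthogonal to $v-\xi$. So we may replace $F(x,v)$ by $F(x,\xi)$ in the last line. By (9),
$$\frac d{dt}\tfrac12\langle|x-q|^2\rangle=\langle(v-\xi)\cdot(x-q)\rangle.$$
Adding the two identities gives
$$\boxed{\ \dot{\mathcal M}=\big\langle(v-\xi)\cdot\big(F(x,\xi)-F(q,\xi)+x-q\big)\big\rangle.\ }\tag{13}$$
Since $\xi$ is bounded, $F(\cdot,\xi)$ is Lipschitz uniformly in time. Using $W\ge0$, we obtain
$$\dot{\mathcal M}\le C\big\langle|v-\xi|\,|x-q|\big\rangle\le C\mathcal M .$$
Hence $\mathcal M\le C\varepsilon^2e^{Ct}$.

**First moments.** By (9), (10) and (2),
$$\dot X=P,\qquad \dot P=\langle F(x,v)-F(q,\xi)\rangle .$$
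The force is affine in the velocity, and $V,A\in C_b^3$. Taylor's formula therefore gives
$$F(x,v)-F(q,\xi)=\partial_xF(q,\xi)(x-q)+B(q)(v-\xi)+R,$$
where $|R|\le C\big(|x-q|^2+|x-q|\,|v-\xi|\big)$. Thus
$$|\dot X|+|\dot P|\le C\big(|X|+|P|+\mathcal M\big),$$
and Gronwall's lemma gives (12). ∎

## 4. Proof of Theorem 1

The rest of the argument takes place at a fixed time. We first show that the centre of mass controls the translation left free in (5).

**Lemma 4.** *If $w\in H^1$ and $yw\in L^2$, then*
$$\min_\alpha\|w-e^{i\alpha}r\|_{H^1}\le C\big(1+\|yw\|_2\big)\,d(w)+C\Big|\int y|w|^2dy\Big| .$$

*Proof.* Fix $\alpha$ and $z$. Put $r_z=r(\cdot-z)$, $s=\|w-e^{i\alpha}r_z\|_{H^1}$ and $b=\int y|w|^2$. It suffices to prove
$$\|r_z-r\|_{H^1}\le C(1+\|yw\|_2)\,s+C|b|,$$
for then the lemma follows from the triangle inequality on taking the infimum over $\alpha$ and $z$.

If $s\ge\sqrt m/2$, this holds because $\|r_z-r\|_{H^1}\le2\|r\|_{H^1}$.

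Suppose $s<\sqrt m/2$. We have $\int y\,r_z^2=mz$ and $\||w|-r_z\|_2\le s$. By Cauchy–Schwarz,
$$m|z|\le|b|+\int|y|\,(|w|+r_z)\,\big||w|-r_z\big|\,dy
\le|b|+s\big(\|yw\|_2+\|yr\|_2+\sqrt m\,|z|\big).$$
The term $s\sqrt m\,|z|$ is at most $m|z|/2$ and can be absorbed on the left. We conclude with $\|r_z-r\|_{H^1}\le|z|\,\|\nabla r\|_{H^1}$. ∎

*Proof of Theorem 1.* Fix $t$, and let $w$ be either $u(\cdot,t)$ or $|u(\cdot,t)|$. In both cases $\|w\|_2^2=m$. By (8), the Lipschitz bound on $A$, and Proposition 3,
$$\mathcal E(w)-\mathcal E(r)\le C\mathcal M\le C\varepsilon^2e^{Ct}.$$
The change of variables $x=q+\varepsilon y$ and Proposition 3 also give
$$\|yw\|_2^2=\frac{\langle|x-q|^2\rangle}{\varepsilon^2}\le Ce^{Ct},\qquad
\Big|\int y|w|^2dy\Big|=\frac{|X|}{\varepsilon}\le C\varepsilon e^{Ct}.$$
By (5) and Lemma 4, there is $\alpha\in[0,2\pi)$ with
$$\|w-e^{i\alpha}r\|_{H^1}\le C\varepsilon e^{Ct}.\tag{14}$$

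Take $w=u$. Set $\theta_\varepsilon(t)=\varepsilon\alpha\in[0,2\pi)$ and $f=u-e^{i\alpha}r$. The function inside the norm in (3) is $e^{iS/\varepsilon}f((x-q)/\varepsilon)$. Its $\mathbb H_\varepsilon$ norm is at most $(1+|A(q)+\xi|)\|f\|_{H^1}$. Since $A$ and $\xi$ are bounded, (3) follows.

Now take $w=|u|$, with the corresponding $\alpha$. Pointwise $|w-r|\le|w-e^{i\alpha}r|$, so
$$\sqrt m\,|e^{i\alpha}-1|=\|e^{i\alpha}r-r\|_2\le2\|w-e^{i\alpha}r\|_2 .$$
Hence (14) also holds with $\alpha=0$, after increasing $C$. Rescaling gives (4). ∎

## Appendix. Weinstein's inequality

The following argument is standard, and no novelty is claimed for it. It derives (5) from two published facts, valid for $0<p<2/N$. Let $\Sigma=\{w\in H^1:\|w\|_2^2=m\}$.

* **Compactness** ([CL], with the uniqueness theorem of [Kw]). The function $r$ minimises $\mathcal E$ on $\Sigma$, and every minimising sequence satisfies $d(w_n)\to0$.
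* **Nondegeneracy** ([W1, Kw]; see [CGNT, §2.1]). The operators $L_+=-\frac12\Delta+1-(2p+1)r^{2p}$ and $L_-=-\frac12\Delta+1-r^{2p}$ have kernels $\operatorname{span}\{\partial_1r,\dots,\partial_Nr\}$ and $\operatorname{span}\{r\}$ respectively.

Suppose (5) fails. Then there are $w_n\in\Sigma$ with $d_n=d(w_n)>0$ and $\mathcal E(w_n)-\mathcal E(r)=o(d_n^2)$. Since $pN<2$, the Gagliardo–Nirenberg inequality gives
$$d_n^2\le C\big(1+\mathcal E(w_n)-\mathcal E(r)\big).$$
So $d_n$ is bounded. Hence $(w_n)$ is minimising, and $d_n\to0$.

For large $n$ the infimum defining $d_n$ is attained, because the limit of the distance as $|z|\to\infty$ is at least $\|r\|_{H^1}$. After a translation and a change of phase, we can write $w_n=r+d_nh_n$ with $\|h_n\|_{H^1}=1$. By minimality of the distance, $h_n$ is orthogonal, in the real $H^1$ inner product, to
$$\mathcal Z=\operatorname{span}_{\mathbb R}\{ir,\partial_1r,\dots,\partial_Nr\}.$$
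Pass to a subsequence with $h_n\rightharpoonup h=f+ig$. Then $h\perp\mathcal Z$. The mass constraint gives $2\operatorname{Re}\int rh_n=-d_n\|h_n\|_2^2$, so $\int rf=0$.

The functional $\mathcal E+\|\cdot\|_2^2$ is $C^2$ on $H^1$ and has $r$ as a critical point. Therefore, for $r+k\in\Sigma$,
$$\mathcal E(r+k)-\mathcal E(r)=Q(k)+o(\|k\|_{H^1}^2),$$
where
$$Q(k)=\tfrac12\|\nabla k\|_2^2+\|k\|_2^2-\int r^{2p}\big(|k|^2+2p(\operatorname{Re}k)^2\big).$$
It follows that $Q(h_n)\to0$. Since $r$ is a minimiser, it also follows that $Q\ge0$ on the tangent space $\{k:\operatorname{Re}\int rk=0\}$.

The last integral in $Q$ is weakly sequentially continuous on $H^1$, since $r$ decays. Hence $Q(h)\le0$. Also $h\ne0$, since otherwise $\liminf Q(h_n)\ge\frac12$. Thus $h$ is a nonzero minimiser of $Q$ on the tangent space, and
$$L_-g=0,\qquad L_+f=\lambda r\quad\text{for some }\lambda\in\mathbb R.$$

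Let $\Lambda r=r/p+y\cdot\nabla r$. Differentiating the equation satisfied by $\mu^{1/p}r(\mu y)$ at $\mu=1$ gives $L_+\Lambda r=-2r$. Therefore
$$0=-2\int rf=\lambda\int r\,\Lambda r=\lambda\Big(\frac1p-\frac N2\Big)m,$$
so $\lambda=0$. By nondegeneracy $h\in\mathcal Z$. This contradicts $h\perp\mathcal Z$ and $h\neq0$. ∎
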